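\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Sb}{\mathbb S}
\newcommand{\DD}{\mathcal D}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\kg}{\mathfrak k}
\newcommand{\mg}{\mathfrak m}
\newcommand{\ag}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\proof}{\par\noindent{\bf Proof.}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\title{A short proof of the dimension formula\\
for quantum solvable algebras at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Panov's theorem on normal quantum solvable algebras at an
admissible $l$th root of 1. The theorem says that the symplectic leaves of the center
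are algebraic, that the fiber algebra is constant along a leaf, and that an irreducible
representation over a leaf of dimension $d$ has dimension $l^{d/2}$. We delete one skew
derivation at a time and reduce to twisted polynomials. The proof uses fewer hypotheses
than the original one, and it also counts the irreducible representations over a point.
\end{abstract}

\section{Introduction}

Many quantum algebras are deformations $R$ of polynomial rings, defined over
$\Cb[q,q^{-1}]$. When $q$ is specialized to a primitive $l$th root of unity $\eps$, the
resulting algebra $R_\eps$ is typically finite over its center $Z$. Each irreducible
representation then lies over a point $\chi$ of $\MM=\operatorname{Maxspec}Z$. It is a
representation of the fiber algebra $R_{\eps,\chi}=R_\eps/\mg_\chi R_\eps$, where
$\mg_\chi=\ker\chi$. The deformation makes $\MM$ a Poisson variety, and one expects the
symplectic leaf $\Omega_\chi$ through $\chi$ to control the fiber. Three questions arise.

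\smallskip\noindent
Problem 1. Is $\Omega_\chi$ algebraic, that is, Zariski-open in its Zariski closure?\\
Problem 2. Do the irreducible representations over $\chi$ have dimension
$l^{\frac12\dim\Omega_\chi}$?\\
Problem 3. How many of them are there?
\smallskip

The dimension formula goes back to a conjecture of De Concini, Kac and Procesi [DCKP].
Quantized function algebras and quantum Borel algebras were treated in [DC-L] and [DC-P2].
For general quantum solvable algebras, Panov solved Problems 1 and 2 for large $l$ in [P1].
His main theorem in [P2], Theorem 4.2 there, solves them for normal quantum solvable
algebras and every admissible $l$. We prove that theorem in full, as Theorem 4.4 below.

The proof in [P2] stratifies the stable prime ideals of $R_\eps$ by a sequence of
localizations and then analyzes the center of each localized algebra. It relies on the
theory of elements of finite adjoint action, on groups of diagonal automorphisms, and on a
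theorem about contractions of stable primes [P1, Theorem 2.12]. We need none of these.

Instead we write $R=B[x;\tau,\delta]$ and compare $R$ with $R'=B[t;\tau]$. If $x^l$ does not
vanish identically on a leaf, we move to a point where it is nonzero, and there the two
algebras are isomorphic. If $x^l$ does vanish on the leaf, we show that $x$ and $\delta(B)$
act as zero in all irreducible representations over it, and the two algebras again have the
same irreducible representations. This is Lemma 3.2, the new step. It is proved by looking
at one extreme coefficient of an $l$th power. Induction then leads to an algebra of twisted
polynomials, where everything is explicit.

The other ideas are known, and we include their short proofs. The map of Lemma 3.1 and the
division into two cases come from Cauchon's deleting of derivations [C]. Versions at roots
of 1 are due to Panov [P1], [P2] and Haynal [H]. Launois, Lopes and Rogers [LLR] apply the
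method to completely prime ideals and their PI degrees. The operator $\Delta$, its relation
to the adjoint action of $x^l$, and the idea of recovering $\delta(a)$ from a divided power
of $\delta$ applied to a power of $a$ appear in [P1, Section 2]. Lemma 4.1 is due to
De Concini, Lyubashenko and Procesi, and in general form to Brown and Gordon
[BG, Theorem 4.2]. The argument of Lemma 4.2 is close to ones in [BG] and [P2]. The
computation for twisted polynomials is classical [DC-P1].

Section 2 fixes the hypotheses. Section 3 contains the deleting step and shows that stable
prime ideals are completely prime. The main theorem is proved in Section 4. Section 5 is a
by-product: it shows that the answer to Problem 3 is a power of $l$, which
[P2, Theorem 5.5] obtains for $\eps$ outside a finite exceptional set. We do not revisit
the results of [P2] on quivers and stabilizers.

\section{Quantum solvable algebras and the adjoint action}

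Let $\eps\in\Cb$ be a primitive $l$th root of 1, and put $\hbar=q-\eps$. The ground ring in
[P2] is a localization of $\Cb[q,q^{-1}]$ in which $\hbar$ is not invertible. Localizing
further changes neither the specialization at $\eps$ nor its Poisson bracket, so we work
over the local ring $C=\Cb[q]_{(\hbar)}$. For a $C$-algebra $A$ we put $A_\eps=A/\hbar A$,
and we often denote an element and its image by the same letter. In a skew extension
$A[x;\tau,\delta]$ we have $xa=\tau(a)x+\delta(a)$.

\head{Definition 2.1}
Let $\Sb=(s_{ij})$ be a skew-symmetric integer $M\times M$ matrix, and let
$\kg\subset\{1,\dots,M\}$. A {\it normal quantum solvable algebra} (NQS-algebra) is a
$C$-algebra $R$ with generators $x_1,\dots,x_M$ and $x_k^{-1}$, $k\in\kg$, such that the
ordered monomials $x^a=x_1^{a_1}\cdots x_M^{a_M}$ form a $C$-basis and
$$x_ix_j=q^{s_{ij}}x_jx_i+r_{ij}\qquad(i<j).$$
Here $r_{ij}$ is a combination of monomials in $x_{i+1},\dots,x_{j-1}$, and $r_{ij}=0$ if
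$i$ or $j$ lies in $\kg$. Negative exponents are allowed at the indices in $\kg$.

\medskip
The monomials in $x_i,\dots,x_j$ span a subalgebra $R_{[i,j]}$, which is a skew extension
in two ways:
$$R_{[i,j]}=R_{[i+1,j]}[x_i;\tau_i,\delta_i]=R_{[i,j-1]}[x_j;\tau'_j,\delta'_j].$$
We have $\tau_i(x_k)=q^{s_{ik}}x_k$, $\delta_i(x_k)=r_{ik}$, $\tau'_j(x_k)=q^{s_{jk}}x_k$
and $\delta'_j(x_k)=-q^{s_{jk}}r_{kj}$. At an index in $\kg$ the derivation is zero and the
extension is a Laurent one. In particular $R_\eps$ is a Noetherian domain.

\head{Condition CN1}
For each nonzero $\delta_i$ there is an integer $s_i\ne0$ with
$\tau_i\delta_i=q^{s_i}\delta_i\tau_i$. For each nonzero $\delta'_j$ there is an integer
$s'_j\neq0$ with $\tau'_j\delta'_j=q^{s'_j}\delta'_j\tau'_j$.

\medskip
This condition can be checked on generators, where it constrains each $r_{ij}$ separately.
Quantum matrices and $U_q(\mathfrak n)$ are examples.

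\head{Definition 2.2}
We call $l$ {\it admissible} if the following hold:\\
1) $l$ is prime to the nonzero elementary divisors of every submatrix
$\Sb_\mu=(s_{ij})_{i,j\in\mu}$ with $\mu\supset\kg$;\\
2) $l$ is prime to all $s_i$ and $s'_j$;\\
3) $l>1$, unless all $r_{ij}$ are zero.

\medskip
From now on $R$ is an NQS-algebra obeying CN1, $l$ is admissible, and $Z$ is the center of
$R_\eps$. These hypotheses are weaker than those of [P2]. There, 3) is replaced by a lower
bound on $l$ which gives $\delta_i^l(x_j)=0$ for $i<j$, and hence implies 3). A further
Condition CN2, on extending $\tau_i$ and $\tau'_j$ to $R$, is also imposed there.

\head{Lemma 2.3}
{\it Let $A$ be a domain over $\Cb$ and $T=A[x;\tau,\delta]$, where
$\tau\delta=\gamma\delta\tau$ with $\gamma\in\Cb$, $\gamma\ne1$. Every $\tau$-fixed central
element $z$ of $A$ is central in $T$.}
\proof
Put $w=\delta(z)$, so that $\tau(w)=\gamma w$. Applying $\delta$ to $za=az$ gives
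$wa=\tau(a)w$. For $a=w$ this reads $w^2=\gamma w^2$. Hence $w=0$ and $xz=zx$.
\done

Start from $R_{[j,j]}$ and adjoin the other generators one at a time. Lemma 2.3 shows that
$x_j^l\in Z$ for every $j$. Thus $R_\eps$ is a finite module over the central subalgebra
generated by the $x_j^l$ and the $x_k^{-l}$, $k\in\kg$. It follows that $Z$ is finitely
generated and that every prime ideal of $Z$ lies under a prime ideal of $R_\eps$. In
particular there are irreducible representations over every $\chi\in\MM$.

Let $u\in R$ be a lift of $z\in Z$. The {\it quantum adjoint action} of $z$ is the
derivation
$$\DD_z(a)=\hbar^{-1}(ua-au)\bmod\hbar$$
of $R_\eps$. Another lift changes it by an inner derivation, and a product of lifts gives
$\DD_{zw}=z\DD_w+w\DD_z$. The Poisson bracket on $Z$ is $\{z,w\}=\DD_z(w)$. An ideal is
{\it $\DD$-stable} if all $\DD_z$ preserve it. These definitions apply to any algebra that
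is free over $C$.

We use one general fact about derivations [D, 3.3.2]. In characteristic zero, the largest
ideal that is contained in a given prime ideal and is stable under a given set of
derivations is prime. Consequently the minimal primes over a stable ideal are stable.

\section{Deleting a derivation and stable prime ideals}

Until Theorem 3.3 we suppose that some $\delta_i$ is nonzero, and we take the least such
$i$. Put $x=x_i$ and $p=q^{s_i}$. Then $l>1$, and $p$ specializes to a primitive $l$th root
of 1. The generators preceding $x$ commute with all generators up to powers of $q$. So the
ordered monomials not involving $x$ span a subalgebra $B$, and
$$R=B[x;\tau,\delta],\qquad \tau\delta=p\,\delta\tau .$$
Here $\tau(x_j)=q^{s_{ij}}x_j$, while $\delta(x_j)$ is $r_{ij}$ for $j>i$ and $0$ for $j<i$.
We grade $B$, and hence $B_\eps$, by giving degree $m$ to the monomials on which $\tau$ acts
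as $q^m$. The map $\delta$ is homogeneous. Put
$$R'=B[t;\tau],\qquad \widetilde R=B[t^{\pm1};\tau],$$
and let $Z'$ be the center of $R'_\eps$. The algebra $R'$ arises from $R$ by replacing the
$r_{ij}$, $j>i$, by zero. It satisfies our hypotheses with the same $\Sb$, $\kg$ and $l$,
and it has one fewer nonzero $\delta_j$.

Put $\partial=\delta\tau^{-1}$, $[n]=(p-1)(p^2-1)\cdots(p^n-1)$ with $[0]=1$, and
$\binom nk_p=[n]/([k][n-k])$. For $a,b\in B$ the $q$-binomial theorem gives
\begin{align}
x^nb&=\sum_{k=0}^n\binom nk_p\delta^k\tau^{n-k}(b)\,x^{n-k},\tag{3.1}\\
\partial^n(ab)&=\sum_{k=0}^n\binom nk_p\partial^k(a)\,\tau^{-k}\partial^{n-k}(b).\tag{3.2}
\end{align}
Since $x^l\in Z$, the last term of (3.1) for $n=l$ shows that $\delta^l(B)\subset\hbar B$.
We denote by $\Delta$ the operator on $B_\eps$ induced by $\hbar^{-1}\delta^l$.

\head{Lemma 3.1}
{\it For $b\in B$, the elements $b^{(n)}=\partial^n(b)/[n]$ lie in $B$ and vanish for large
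$n$. The formulas
$$\psi(x)=t,\qquad\psi(b)=\sum_{n\ge0}b^{(n)}t^{-n}$$
define a $C$-algebra homomorphism $\psi:R\to\widetilde R$. It induces an isomorphism of
$R_\eps[x^{-l}]$ onto $\widetilde R_\eps=R'_\eps[t^{-l}]$.}
\proof
The polynomial $[n]$ vanishes at $\eps$ to order exactly $\lfloor n/l\rfloor$, and
$\partial^n(B)\subset\hbar^{\lfloor n/l\rfloor}B$. So $b^{(n)}\in B$. By (3.2), the elements
killed by a power of $\partial$ form a subalgebra. It contains the $x_k^{\pm1}$, $k\in\kg$.
It contains every $x_j\in B$ by induction on $j$, because $\partial(x_j)$ involves only
earlier generators. So it is all of $B$.

Formula (3.2) reads $(ab)^{(n)}=\sum_k a^{(k)}\tau^{-k}(b^{(n-k)})$, which says that $\psi$
is multiplicative on $B$. Since $\tau(b^{(n)})=p^n(\tau b)^{(n)}$, we also have
$$t\psi(b)-\psi(\tau b)t=\sum_{n\ge1}(p^n-1)(\tau b)^{(n)}t^{1-n}=\psi(\delta b).$$
Hence $\psi$ is well defined on $R$. It is injective modulo $\hbar$, because $\psi(bx^k)$ is
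$bt^k$ plus lower powers of $t$. The image of $R_\eps[x^{-l}]$ contains $t^{\pm1}$. It
contains the class of every $b\in B$, by induction on the least $n$ with $\partial^n(b)=0$.
\done

Both $\psi$ and the inclusion $R'\subset\widetilde R$ are defined over $C$. Therefore the
identifications
\begin{equation}
R_\eps[x^{-l}]=R'_\eps[t^{-l}],\qquad Z[x^{-l}]=Z'[t^{-l}]\tag{3.3}
\end{equation}
respect the quantum adjoint action and the Poisson bracket.

We turn to the locus $x^l=0$. Let $Z_B$ be the algebra of $\tau$-fixed central elements of
$B_\eps$. By Lemma 2.3,
$$Z_B=Z\cap B_\eps=Z'\cap B_\eps,$$
and this is a Poisson subalgebra of both $Z$ and $Z'$. The coefficient of $t^0$ in a central
element of $\widetilde R_\eps$ lies in $Z_B$. Hence the $C$-algebra map $\rho:R'\to B$,
$t\mapsto0$, induces a Poisson surjection $Z'\to Z_B$.

Call an ideal of $B_\eps$ {\it stable} if it is preserved by $\DD_z$ for all $z\in Z_B$. The
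preimage under $\rho$ of a stable prime ideal is a $\DD$-stable prime ideal of $R'_\eps$.
So if the $\DD$-stable primes of $R'_\eps$ are completely prime, the same holds for the
stable primes of $B_\eps$.

\head{Lemma 3.2}
{\it Assume that the $\DD$-stable primes of $R'_\eps$ are completely prime. Let $P$ be a
prime Poisson ideal of $Z$ that contains $x^l$, and put $P_B=P\cap Z_B$. Then:\\
1) every prime ideal of $R_\eps$ that contains $P$ contains $x$;\\
2) $Z/P=Z_B/P_B$;\\
3) if $\chi(P)=0$, restriction to $B_\eps$ is a bijection from the irreducible
representations of $R_\eps$ over $\chi$ onto the irreducible representations of $B_\eps$ in
which $Z_B$ acts by $\chi$.}
\proof
The ideal $P_BB_\eps$ is stable and $\tau$-invariant. The minimal primes over it are stable,
hence completely prime. Let $N$ be their intersection. Then $\tau(N)=N$, a power of $N$ lies
in $P_BB_\eps$, and $A=B_\eps/N$ has no nonzero nilpotent elements.

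\smallskip\noindent
{\it Step 1. If $z\in Z_B$ is homogeneous, then $\Delta^n(z)\in P_B$ for all $n\ge1$.}
Take a homogeneous lift $u\in B$ of $z$. Since $z$ commutes with $x$, we have
$\delta(u)\in\hbar B$. Also $\binom lk_p\in\hbar C$ for $0<k<l$. So the middle terms of
(3.1) for $x^lu$ are divisible by $\hbar^2$, and
$$\{x^l,z\}=c\,zx^l+\Delta(z)\qquad\text{for some }c\in\Cb.$$
Both $\{x^l,z\}$ and $zx^l$ lie in $P$. Thus $\Delta(z)\in P\cap B_\eps=P_B$. This element
is again homogeneous, so we can iterate.

\smallskip\noindent
{\it Step 2. Let $\bar\psi:R_\eps\to A[t^{\pm1};\tau]$ be the reduction of $\psi$. Then
$\bar\psi(b)=b\bmod N$ for all $b\in B_\eps$.}
It is enough to treat the generators $b=x_j$. If the claim fails, the lowest term of
$\bar\psi(x_j)$ is $at^{-n}$ with $n>0$ and $a\ne0$. As $a$ is a $\tau$-eigenvector, the
coefficient of $t^{-nl}$ in $\bar\psi(x_j)^l$ is a nonzero multiple of $a^l$, so it is
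nonzero. But the coefficient of $t^{-nl}$ in $\psi(x_j^l)$ is, modulo $\hbar$, a scalar
multiple of $\Delta^n(x_j^l)$. By Step 1 it vanishes in $A$, a contradiction.

\smallskip\noindent
{\it Step 3.}
By Step 2, $\bar\psi$ maps $R_\eps$ onto $A[t;\tau]$ with kernel $NR_\eps$. Putting $t=0$
gives a homomorphism $\sigma:R_\eps\to A$ that kills $x$ and extends the projection
$B_\eps\to A$. Its kernel $\ag$ satisfies $\ag^l\subset NR_\eps+x^lR_\eps$, so $\ag$ is
nilpotent modulo $PR_\eps$. Hence every prime containing $P$ contains $\ag$. This proves 1).

For $z\in Z$, let $z_0\in Z_B$ be the coefficient of $t^0$ in $\psi(z)$. Then
$\sigma(z)=\sigma(z_0)$. So the central element $z-z_0$ lies in $\ag$, hence in a prime of
$R_\eps$ lying over $P$, hence in $P$. This proves 2).

The representations of both kinds in 3) have prime kernels containing $P$ or $P_B$, so they
factor through $A$. The two conditions on the central character agree, because
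$\sigma(z)=\sigma(z_0)$ and $\chi(z)=\chi(z_0)$.
\done

\head{Theorem 3.3}
{\it Every prime $\DD$-stable ideal $I$ of $R_\eps$ is completely prime.}
\proof
We use induction on the number of nonzero $\delta_j$. Suppose first that there are none.
Then
\begin{equation}
x_jx^a=q^{(\Sb a)_j}x^ax_j,\qquad
\DD_{x_j^l}(x^a)=l\eps^{-1}(\Sb a)_j\,x^ax_j^l.\tag{3.4}
\end{equation}
Let $\mu=\{j:x_j\notin I\}$. A nonzero normal element of a prime ring is regular, so for
$j\in\mu$ we may cancel $x_j^l$ modulo $I$. Thus $I$ is stable under the operators
$x^a\mapsto(\Sb a)_jx^a$, $j\in\mu$, and their eigenvalues define a $\Zb^\mu$-grading of
$R_\eps/I$. A nonzero homogeneous element commutes with each generator up to a root of
unity, so it is normal and therefore regular. Comparing highest components in the
lexicographic order shows that $R_\eps/I$ is a domain.

Now assume the theorem for $R'$. If $x^l\notin I$, then by (3.3) the ideal
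$I'=I[x^{-l}]\cap R'_\eps$ is prime and $\DD$-stable, and $R_\eps/I$ embeds in the domain
$(R'_\eps/I')[t^{-l}]$. If $x^l\in I$, Lemma 3.2 with $P=I\cap Z$ gives $x\in I$. Then
$R_\eps/I=B_\eps/(I\cap B_\eps)$. So $I\cap B_\eps$ is a stable prime of $B_\eps$, and hence
is completely prime.
\done

\section{Irreducible representations}

The iterated singular loci divide $\MM$ into smooth Poisson strata. The leaves of $\MM$ are
by definition the symplectic leaves of these strata. We recall two basic facts
[BG, Section 3.5].

\smallskip\noindent
(L1) The leaf $\Omega_\chi$ is a connected complex manifold whose tangent spaces are spanned
by the Hamiltonian fields $\{z,\cdot\}$, $z\in Z$. Its dimension $d(\chi)$ is therefore the
rank of the bracket at $\chi$, and any two of its points are joined by a chain of integral
curves of these fields.

\smallskip\noindent
(L2) The ideal $P(\chi)$ of functions vanishing on $\Omega_\chi$ is prime, and it is the
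largest Poisson ideal contained in $\mg_\chi$.

\smallskip
Put $e(\chi)=\dim Z/P(\chi)$, so that $d(\chi)\le e(\chi)$. By (L1) and (L2), both numbers
have purely algebraic descriptions. They do not change when $Z$ is replaced by a
localization, or by a Poisson factor algebra, on which $\chi$ is defined.

\head{Lemma 4.1}
{\it If $\chi'\in\Omega_\chi$, then $R_{\eps,\chi'}\cong R_{\eps,\chi}$.}
\proof
Let $\gamma$ be an integral curve of $\{z,\cdot\}$, defined on a disc with coordinate $w$
and sheaf of holomorphic functions $\OO$. Via $\gamma$, form the coherent sheaf of algebras
$\OO\otimes_ZR_\eps$. Its fibers are the algebras $R_{\eps,\gamma(w)}$. Since
$\frac{d}{dw}\gamma^*y=\gamma^*\{z,y\}$ for $y\in Z$, the formula
$$\nabla(f\otimes a)=\frac{df}{dw}\otimes a+f\otimes\DD_z(a)$$
defines a connection on this sheaf, and $\nabla$ is a derivation of the product. The torsion
at a point is a finite-dimensional space on which $[\nabla,w]=1$, so it is zero. The sheaf
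is thus a vector bundle. Its horizontal sections form an algebra that maps isomorphically
onto every fiber. Now use (L1).
\done

\head{Lemma 4.2}
{\it If $d(\chi)=e(\chi)$, then $\Omega_\chi$ is Zariski-open in its Zariski closure $X$.}
\proof
The variety $X$ is irreducible of dimension $d=d(\chi)$. Both $X$ and its singular locus are
defined by Poisson ideals [BG, Section 3.5], so by (L2) both are unions of leaves. Let
$U\subset X$ be the Zariski-open set where the bracket has rank at least $d$. It is a union
of leaves and contains $\Omega_\chi$. It misses the singular locus, whose dimension is less
than $d$. So $U$ is a connected manifold of dimension $d$, and each leaf in $U$ is open in
$U$. Hence $U=\Omega_\chi$.
\done

Let $R^0$ be the algebra of twisted polynomials with the same $\Sb$ and $\kg$ as $R$, that
is, the NQS-algebra in which all $r_{ij}$ are zero.

\head{Proposition 4.3}
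{\it For every $\chi\in\MM$ there is a character $\chi^0$ of the center of $R^0_\eps$ with
$d(\chi^0)=d(\chi)$ and $e(\chi^0)=e(\chi)$, such that the irreducible representations over
$\chi$ and over $\chi^0$ are in a dimension-preserving bijection.}
\proof
By induction it is enough to find a character $\chi'$ of $Z'$ with these properties. Put
$P=P(\chi)$.

Suppose that $x^l\notin P$. By Lemma 4.1 we may move $\chi$ along its leaf so that
$\chi(x^l)\ne0$. Then (3.3) gives a character $\chi'$ of $Z'$ with the same $d$, the same
$e$ and the same fiber algebra.

Suppose that $x^l\in P$. Lemma 3.2 applies, by Theorem 3.3 for $R'$. Put
$\chi'=\chi\circ\rho$. The Poisson algebra $Z/P=Z_B/P_B$ is a factor of both $Z$ and $Z'$,
so $d$ and $e$ agree at $\chi$ and $\chi'$. The element $t$ is normal and $\chi'(t^l)=0$, so
$t$ acts as zero in every irreducible representation over $\chi'$. These representations are
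therefore the irreducible representations of $B_\eps$ in which $Z_B$ acts by $\chi$. Part 3)
of Lemma 3.2 gives the bijection.
\done

\head{Theorem 4.4}
{\it Let $R$ be an NQS-algebra obeying CN1, let $l$ be admissible, and let $\chi\in\MM$.
Then:\\
1) every irreducible representation of $R_\eps$ over $\chi$ has dimension
$l^{\frac12\dim\Omega_\chi}$;\\
2) $\Omega_\chi$ is Zariski-open in its Zariski closure;\\
3) the fiber algebras at any two points of $\Omega_\chi$ are isomorphic.}
\proof
Part 3) is Lemma 4.1. For the rest we show that, for some $r$, we have
$d(\chi)=e(\chi)=2r$ and the irreducible representations over $\chi$ have dimension $l^r$.
This gives 1), and it gives 2) by Lemma 4.2. By Proposition 4.3 we may assume that $R=R^0$.

Put $\mu=\{j:\chi(x_j^l)\ne0\}$; it contains $\kg$. Let $Y$ be the algebra of twisted
Laurent polynomials in the $x_j$, $j\in\mu$, and let $\phi:R\to Y$ kill the other
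generators. In an irreducible representation over $\chi$, the normal elements $x_j$,
$j\notin\mu$, are nilpotent and hence zero, while the other generators are invertible. So
the representation comes from $Y_\eps$.

Let $2r=\rank\Sb_\mu$. By the normal form for skew-symmetric integer matrices, $Y$ is also
the algebra of twisted Laurent polynomials in certain monomials
$h_1,\dots,h_{2r},u_1,\dots,u_n$, where
$$h_{2a-1}h_{2a}=q^{m_a}h_{2a}h_{2a-1}\qquad(1\le a\le r)$$
and all other pairs commute. The $m_a$ are the nonzero elementary divisors of $\Sb_\mu$, so
they are prime to $l$. Giving nonzero values to the central elements $h_a^l$ and $u_b$ turns
$Y_\eps$ into $\operatorname{Mat}_l(\Cb)^{\otimes r}$. Thus the irreducible representations
over $\chi$ have dimension $l^r$.

Since such a representation exists, $\chi$ is defined on the Poisson algebra
$$Z_1=\phi(Z)[x_j^{-l}:j\in\mu],$$
and we may compute $d$ and $e$ there. This algebra contains the $h_a^{\pm l}$ and
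$u_b^{\pm l}$ and is integral over the algebra they generate. As in (3.4),
$$\{h_{2a-1}^l,h_{2a}^l\}=m_al^2\eps^{-1}h_{2a-1}^lh_{2a}^l,$$
and the other pairs of the $h_a^l$ have zero bracket. So $d(\chi)\ge2r$. Each $u_b$ is
central in $Y$, so $\{u_b^l,Z_1\}=0$. Hence the elements $u_b^l-\chi(u_b^l)$ generate a
Poisson ideal inside $\ker\chi$, and its factor algebra has dimension at most $2r$. Thus
$2r\le d(\chi)\le e(\chi)\le2r$.
\done

\section{The number of irreducible representations}

This section is not needed for Theorem 4.4. We write $\Sb_{\nu\mu}$ for the submatrix of
$\Sb$ with rows in $\nu$ and columns in $\mu$, and $\Sb_{*\mu}$ when all rows are taken.

\head{Theorem 5.1}
{\it Under the hypotheses of Theorem 4.4, there is a subset $\mu\supset\kg$ such that
$\dim\Omega_\chi=\rank\Sb_\mu$ and the number of irreducible representations over $\chi$ is
$l^k$, where $k=\rank\Sb_{*\mu}-\rank\Sb_\mu$.}
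\proof
By Proposition 4.3 we may assume that $R=R^0$. We keep the notation of the last proof. By
(3.4), the center of $Y_\eps$ and its subalgebra $Z_1$ are spanned by the monomials with
exponents in
$$L=\{a\in\Zb^\mu:\Sb_\mu a\equiv0\bmod l\}\quad\text{and}\quad
L_1=\{a\in\Zb^\mu:\Sb_{*\mu}a\equiv0\bmod l\},$$
respectively. There is exactly one irreducible representation of $Y_\eps$ for each character
of its center, so the required number is $[L:L_1]$. We have $[\Zb^\mu:L]=l^{2r}$. To get
$[\Zb^\mu:L_1]=l^{2r+k}$, it remains to show that $\Sb_{*\mu}$ keeps its rank $2r+k$ modulo
each prime divisor $\ell$ of $l$.

As in [P3, Lemma 2.1], add $k$ indices to $\mu$ to obtain a set $\nu$ with
$\rank\Sb_{\nu\mu}=2r+k$. The Frobenius rank inequality gives
$$\rank\Sb_\nu\ge\rank\Sb_{\nu\mu}+\rank\Sb_{\mu\nu}-\rank\Sb_\mu=2r+2k.$$
Since $l$ is admissible, $\Sb_\nu$ has the same rank modulo $\ell$. Deleting $k$ columns
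lowers the rank by at most $k$. So $\Sb_{\nu\mu}$, and with it $\Sb_{*\mu}$, has rank at
least $2r+k$ modulo $\ell$.
\done

\noindent Statement numbers in [BG], [P1], [P2] and [P3] refer to the arXiv versions.

\end{document}
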